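\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Lip}{\operatorname{Lip}}
\numberwithin{equation}{section}

\begin{document}

\title[A one-step proof of Lipschitz regularity under $(p,q)$-growth]{A one-step proof of Lipschitz regularity for fully nonlinear elliptic equations with $(p,q)$-growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B65, 35D40, 35J60}
\keywords{Fully nonlinear elliptic equations, nonuniform ellipticity, Lipschitz estimates, Ishii--Lions method}

\begin{abstract}
We give a short proof of the interior and global Lipschitz estimates of Byun and Kim for fully nonlinear elliptic equations with $(p,q)$-growth.
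One application of the Ishii--Lions lemma, localized by a multiplicative weight, serves for both estimates, and no intermediate H\"older estimate is needed.
The argument also removes the additional restriction on $q-p$ in their interior theorem for H\"older continuous solutions.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

This paper is concerned with Lipschitz estimates for viscosity solutions of
\begin{align} \label{PDE}
    F(D^2u,Du,x)=f(x,Du) \quad \text{in } \Omega\subset\mathbb{R}^n,
\end{align}
where the ellipticity of $F$ lies between multiples of $|Du|^p$ and $|Du|^p+|Du|^q$. The model case is the double phase equation
\begin{align*}
    |Du|^pF_1(D^2u)+a(x)|Du|^qF_2(D^2u)=f(x),
\end{align*}
with $F_1,F_2$ uniformly elliptic and $0\leq a\in C^\alpha$.

In the calculus of variations, the study of $(p,q)$-growth goes back to Marcellini \cite{Mar89,Mar91}. For the double phase functional with a $C^\alpha$ coefficient, bounded minimizers are regular if $q-p\leq\alpha$ \cite{CM15}, and $C^\beta$ minimizers are regular if $q-p<\alpha/(1-\beta)$ \cite{BCM18}. In nondivergence form, De Filippis \cite{DF21} treated the case $F_1=F_2$, and Demengel \cite{Dem17} treated anisotropic equations under a gap condition; see also \cite{BK2}. Interior and global Lipschitz estimates for the general equation \eqref{PDE} are due to Byun and Kim \cite{BK}. Our purpose is to prove their two main theorems by a simpler argument.

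We work under the hypotheses of \cite{BK}. Let $-1<p\leq q$, $0<\alpha\leq1$, $0<\lambda\leq\Lambda$ and $C_0,C_f>0$. The following conditions concern all $x,y\in\Omega$, all symmetric matrices $M,N$, and all $z,w\in\mathbb{R}^n$ with $|z|,|w|\geq C_0$.
\begin{description}
    \item[(A1)] With $\mathcal{M}^\pm$ denoting the Pucci operators,
    \begin{align*}
        \mathcal{M}^-_{\lambda|z|^p,\Lambda(|z|^p+|z|^q)}(N)\leq F(M+N,z,x)-F(M,z,x)\leq\mathcal{M}^+_{\lambda|z|^p,\Lambda(|z|^p+|z|^q)}(N).
    \end{align*}
    \item[(A2)] If $\frac12|w|\leq|z|\leq2|w|$, then
    \begin{align*}
        |F(M,z,x)-F(M,w,x)|\leq\Lambda|z-w|(|z|^{q-1}+|w|^{q-1})(\norm{M}+1).
    \end{align*}
    \item[(A3)] $|F(M,z,x)-F(M,z,y)|\leq\Lambda|x-y|^\alpha|z|^q(\norm{M}+1)$.
    \item[(A4)] $F(0,z,x)=0$, $f$ is continuous, and $|f(x,z)|\leq C_f(1+|z|^{q+1})$.
\end{description}
As usual in viscosity theory, $F$ is understood to be continuous. We use this only where $|z|>C_0$, and there it is automatic if (A1)--(A3) hold.

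To treat bounded and H\"older continuous solutions together, we let $0\leq\beta<1$ and read $\norm{u}_{C^0}$ as $\norm{u}_{L^\infty}$. The gap condition and the exponent in both theorems are
\begin{align} \label{gap}
    q-p<\frac{\alpha}{1-\beta}, \qquad \theta:=1+\frac{3(q-p)}{\alpha-(q-p)(1-\beta)}.
\end{align}
The interior estimate reads as follows.

\begin{thm} \label{Main1}
Assume \textup{(A1)--(A4)} and \eqref{gap}. If $u\in C(B_1)$ is a viscosity solution of \eqref{PDE} in $B_1$ with $\norm{u}_{C^\beta(B_1)}<\infty$, then
\begin{align*}
    \norm{u}_{\Lip(B_{1/2})}\leq C(\norm{u}_{C^\beta(B_1)}+1)^\theta,
\end{align*}
where $C=C(n,\lambda,\Lambda,p,q,\alpha,\beta,C_0,C_f)$.
\end{thm}

The global estimate does not require (A2).

\begin{thm} \label{Main2}
Assume \textup{(A1)}, \textup{(A3)}, \textup{(A4)} and \eqref{gap}. Let $\Omega$ be a bounded $C^{1,1}$ domain and $g\in C^{1,1}(\partial\Omega)$. If $u\in C^\beta(\overline\Omega)$ is a viscosity solution of \eqref{PDE} with $u=g$ on $\partial\Omega$, then
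\begin{align*}
    \norm{u}_{\Lip(\overline\Omega)}\leq C(\norm{u}_{C^\beta(\overline\Omega)}+1)^\theta,
\end{align*}
where $C=C(n,\lambda,\Lambda,p,q,\alpha,\beta,C_0,C_f,\norm{g}_{C^{1,1}(\partial\Omega)},\Omega)$.
\end{thm}

\begin{rmk}
For $\beta=0$, condition \eqref{gap} is $q-p<\alpha$, and we obtain the first assertions of \cite[Theorems 1.1 and 1.2]{BK}. For $\beta>0$ we obtain their second assertions. The interior theorem of \cite{BK} assumes in addition that $q-p<1+\frac{\beta}{2(1-\beta)}$. Theorem \ref{Main1} does not, so its range is strictly larger when $\alpha>1-\beta/2$.
\end{rmk}

We now describe the proof. In the Ishii--Lions method \cite{IL90} one examines a positive maximum of $u(x)-u(y)-L\phi(|x-y|)$, with $\phi$ concave. In \cite{BK} the maximum is localized by subtracting quadratic terms. The test gradients at $x$ and $y$ then differ by $O(\delta^{\beta/2})$, where $\delta=|x-y|$. For $\beta=0$ this produces, through (A2), an error of order $1/\delta$, which the concavity of a Lipschitz profile cannot absorb. The method is therefore run twice, first for a $C^\kappa$ estimate and then for the Lipschitz estimate, as in \cite{IJS19,BK2}, and both runs are repeated for the global problem.

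We use instead the function
\begin{align*}
    u(x)-u(y)-L\,\psi(x,y)\,\phi(|x-y|),
\end{align*}
where the weight $\psi$ blows up at the boundary. The difference of the test gradients now carries the factor $\phi(\delta)\leq\delta$. The slope $S=L\psi$ is unbounded, but at a positive maximum $S\delta^{1-\beta}$ is bounded by the a priori norm of $u$. This one inequality controls both the ellipticity ratio and the derivatives of the weight, and the Lipschitz bound follows directly. A constant weight gives the global estimate, once the boundary is excluded by a barrier made from the same $\phi$. No rescaling, reduction to $p=0$, or local boundary regularity theorem is needed.

The ingredients have precedents. Weights multiplying $|x-y|$ were used for coercive Hamilton--Jacobi equations by Capuzzo Dolcetta, Leoni and Porretta \cite{CLP10} and by Armstrong and Tran \cite{AT15}, and in the weak Bernstein method by Barles \cite{Bar17}. They are the two-point form of Bernstein's cutoff. Profiles of the form $t-ct^{1+\tau}$ are standard, and they give Lipschitz bounds in one step for operators $F(D^2u)$; see \cite{IS13,CF26}. Bounding $\delta$ through the $C^\beta$ norm is taken from \cite{BK}. The barrier is the classical exterior sphere barrier \cite[Chapter 14]{GT}; compare \cite{BD14,BK}. Our contribution is the observation that such a weight makes the H\"older step unnecessary for \eqref{PDE} in the whole range \eqref{gap}.

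Section \ref{sec2} fixes the notation and the parameters. Section \ref{sec3} contains the two-point argument and the proof of Theorem \ref{Main1}. Section \ref{sec4} contains the barrier and the proof of Theorem \ref{Main2}.

\section{Notation and preliminaries} \label{sec2}

We write $B_r(x_0)$ for an open ball, $B_r=B_r(0)$, and $\norm{M}$ for the operator norm of a matrix. For a symmetric matrix $N$ with eigenvalues $\nu_i$,
\begin{align*}
    \mathcal{M}^+_{\lambda,\Lambda}(N)=\Lambda\sum_{\nu_i>0}\nu_i+\lambda\sum_{\nu_i<0}\nu_i, \qquad \mathcal{M}^-_{\lambda,\Lambda}(N)=-\mathcal{M}^+_{\lambda,\Lambda}(-N).
\end{align*}
We use (A1) in the following form. Let $|z|\geq\max\{C_0,1\}$ and $E,T\geq0$. If $N\leq EI$ and $\langle Ne,e\rangle\leq-T$ for some unit vector $e$, then all eigenvalues of $N$ are at most $E$ and one is at most $-T$. Hence
\begin{align} \label{ell}
    F(M+N,z,x)-F(M,z,x)\leq2n\Lambda|z|^qE-\lambda|z|^pT.
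\end{align}

Viscosity solutions and the closed semijets $\overline{J}^{2,\pm}$ are defined as in \cite{CIL92}, with the sign convention that $F(D^2v,Dv,x)\geq f(x,Dv)$ at a local maximum of $u-v$ for $v\in C^2$, and the reverse at a local minimum. By continuity, for $|z|>C_0$ we have $F(X,z,x)\geq f(x,z)$ if $(z,X)\in\overline{J}^{2,+}u(x)$, and the reverse inequality if $(z,X)\in\overline{J}^{2,-}u(x)$. The only result of viscosity theory that we need is the Ishii--Lions lemma.

\begin{lem}[{\cite[Theorem 3.2]{CIL92}}] \label{IL}
Let $\Omega$ be open and $u\in C(\Omega)$. Suppose that $u(x)-u(y)-\varphi(x,y)$ has a local maximum at a point $(x,y)\in\Omega\times\Omega$ near which $\varphi$ is $C^2$. Write $D\varphi(x,y)=(z,-w)$ and $A=D^2\varphi(x,y)$. For each $\epsilon>0$ there are symmetric matrices $X,Y$ with $(z,X)\in\overline{J}^{2,+}u(x)$, $(w,Y)\in\overline{J}^{2,-}u(y)$ and
\begin{align} \label{mtx}
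    -\Big(\frac1\epsilon+\norm{A}\Big)I\leq\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\leq A+\epsilon A^2.
\end{align}
\end{lem}

From now on \eqref{gap} is in force, $u$ is a viscosity solution of \eqref{PDE} with finite $C^\beta$ norm, and
\begin{align*}
    \gamma=q-p,\qquad \tau=\frac{\alpha-\gamma(1-\beta)}{3}\in\Big(0,\frac13\Big],\qquad K=1+2\norm{u}_{C^\beta},\qquad L=C_*K^\theta.
\end{align*}
Thus $\theta=1+\gamma/\tau$, and $|u(x)-u(y)|\leq K|x-y|^\beta$ for $x\neq y$. The constant $C_*>4$ will be chosen large. By \emph{the data} we mean $n,\lambda,\Lambda,p,q,\alpha,\beta,C_0,C_f$. The positive constants $c$ and $C$ never depend on $K$ or $C_*$.

A single profile is used throughout:
\begin{align*}
    \phi(t)=t-\tfrac12\,t\min\{t,1\}^\tau, \qquad t\geq0.
\end{align*}
It is increasing and satisfies $t/2\leq\phi(t)\leq t$. For $0<t<1$,
\begin{align*}
    \phi'(t)=1-\frac{1+\tau}{2}\,t^\tau\in\Big[\frac13,1\Big], \qquad \phi''(t)=-\frac{\tau(1+\tau)}{2}\,t^{\tau-1}.
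\end{align*}
The gap condition enters through the next lemma.

\begin{lem} \label{scale}
If $S\geq L$, $\delta>0$ and $S\delta^{1-\beta}\leq4K$, then
\begin{align*}
    \delta\leq4/C_*,\qquad S\delta\leq L,\qquad S^\gamma\delta^{\alpha-2\tau}\leq4^\gamma(4/C_*)^\tau.
\end{align*}
\end{lem}
\begin{proof}
Since $\delta^{1-\beta}\leq4K/L<1$, we have $\delta\leq\delta^{1-\beta}\leq(4/C_*)K^{-\gamma/\tau}$ and $S\delta\leq4K\leq L$. Finally, $\alpha-2\tau=\gamma(1-\beta)+\tau$, so
$S^\gamma\delta^{\alpha-2\tau}=(S\delta^{1-\beta})^\gamma\delta^\tau\leq(4K)^\gamma\delta^\tau\leq4^\gamma(4/C_*)^\tau$.
\end{proof}

\section{The interior Lipschitz estimate} \label{sec3}

The following proposition is used for both theorems.

\begin{prop} \label{key}
Assume \textup{(A1)}, \textup{(A3)} and \textup{(A4)}. Let $W\subset\Omega\times\Omega$ be open, and let $\psi\in C^2(W)$ satisfy
\begin{align} \label{weight}
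    \psi\geq1,\qquad |D\psi|+\norm{D^2\psi}\leq C_1\psi^{1+\tau}
\end{align}
for some $C_1>0$. Assume also that \textup{(A2)} holds or that $\psi$ is constant. If $C_*$ is large enough, depending only on the data and $C_1$, then
\begin{align*}
    \Phi(x,y)=u(x)-u(y)-L\,\psi(x,y)\,\phi(|x-y|)
\end{align*}
has no positive local maximum in $W$.
\end{prop}

\begin{proof}
Suppose that $\Phi$ has a positive local maximum at $(x,y)\in W$. Then $x\neq y$, and we set
\begin{align*}
    \delta=|x-y|,\qquad e=\frac{x-y}{\delta},\qquad S=L\psi(x,y).
\end{align*}
Positivity gives $S\delta/2\leq K\delta^\beta$, so Lemma \ref{scale} applies. In particular $\psi(x,y)\leq1/\delta$, and by taking $C_*$ large we make $\delta$ as small and $S$ as large as we wish. Put
\begin{align*}
    T=-S\phi''(\delta)=cS\delta^{\tau-1},\qquad E=3C_1S\delta^{-\tau},\qquad \epsilon=\delta/S.
\end{align*}
Here $T$ is the gain from concavity, and $E$ is the cost of the weight: by \eqref{weight}, at $(x,y)$,
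\begin{align} \label{cost}
    L\big(|D\psi|+\norm{D^2\psi}\big)\leq C_1S\psi^\tau\leq E/3.
\end{align}
Since $E/T=C\delta^{1-2\tau}$ and $\epsilon T=c\delta^\tau$, we may assume that
\begin{align} \label{small}
    E\leq T\leq\frac{1}{18\epsilon}.
\end{align}
Let $h(x,y)=\phi(|x-y|)$, and apply Lemma \ref{IL} to $\varphi=L\psi h$ with this $\epsilon$.

\emph{The gradients.} We have $0\leq h\leq\delta$, $Dh=\phi'(\delta)(e,-e)$ and $(z,-w)=SDh+LhD\psi$. By \eqref{cost}, both $z$ and $w$ lie within $\delta E/3$ of $S\phi'(\delta)e$. Moreover $\delta E\leq S/18$ by \eqref{small}, and $\phi'(\delta)$ is close to $1$. Therefore
\begin{align} \label{grad}
    |z-w|\leq\delta E,\qquad \tfrac23S\leq|z|,|w|\leq\tfrac43S.
\end{align}
If $\psi$ is constant, then $z=w$.

\emph{The matrices.} By the product rule and \eqref{cost},
\begin{align*}
    \norm{A-SD^2h}=L\norm{D\psi\otimes Dh+Dh\otimes D\psi+hD^2\psi}\leq E,
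\end{align*}
where
\begin{align*}
    SD^2h=\begin{pmatrix}Z&-Z\\-Z&Z\end{pmatrix},\qquad Z=-T\,e\otimes e+\frac{\phi'(\delta)}{\epsilon}(I-e\otimes e).
\end{align*}
Thus $\norm{A}\leq3/\epsilon$ by \eqref{small}, and \eqref{mtx} gives $\norm{Y}+1\leq CS/\delta$. If $|b|=1$ and $\xi=(b,\pm b)$ is an eigenvector of $SD^2h$ with eigenvalue $\mu$, then \eqref{mtx} also gives
\begin{align*}
    \langle(X-Y)b,b\rangle\leq\langle A\xi,\xi\rangle+\epsilon|A\xi|^2\leq2\big(\mu+E+\epsilon(|\mu|+E)^2\big).
\end{align*}
Every $\xi=(b,b)$ is such a vector with $\mu=0$, and $\xi=(e,-e)$ is one with $\mu=-2T$. In view of \eqref{small},
\begin{align} \label{XY}
    X-Y\leq4EI,\qquad \langle(X-Y)e,e\rangle\leq2(-T+9\epsilon T^2)\leq-T.
\end{align}

\emph{The equation.} We use \eqref{ell} with \eqref{XY}, then (A2), then (A3). Together with \eqref{grad} and the bound on $\norm{Y}$, they yield
\begin{align*}
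    F(X,z,x)-F(Y,z,x)&\leq CS^qE-cS^pT,\\
    F(Y,z,x)-F(Y,w,x)&\leq C\,\delta E\,S^{q-1}\,S/\delta=CS^qE,\\
    F(Y,w,x)-F(Y,w,y)&\leq C\delta^\alpha S^q\,S/\delta.
\end{align*}
When $\psi$ is constant, the left side of the second line is zero and (A2) is not needed. By the viscosity inequalities and (A4), the sum of the three left sides is at least $f(x,z)-f(y,w)\geq-CS^{q+1}$. Hence
\begin{align*}
    S^{p+1}\delta^{\tau-1}\leq CS^{q+1}\big(1+\delta^{-\tau}+\delta^{\alpha-1}\big)\leq CS^{q+1}\delta^{\alpha-1-\tau}.
\end{align*}
This says that $1\leq CS^\gamma\delta^{\alpha-2\tau}$, which contradicts Lemma \ref{scale} when $C_*$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
Let $\eta(x,y)=\frac34-|x|^2-|y|^2$, $W=\{\eta>0\}$ and $\psi=\eta^{-2/\tau}$. Then $\overline W\subset B_1\times B_1$, $\psi\geq1$, and
\begin{align*}
    |D\psi|+\norm{D^2\psi}\leq C_1\eta^{-2/\tau-2}=C_1\psi^{1+\tau}
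\end{align*}
with $C_1=C_1(\tau)$. Fix $C_*$ as in Proposition \ref{key}. At a point of $\partial W$ off the diagonal, $\Phi$ tends to $-\infty$. At a point of $\partial W$ on the diagonal, $\Phi\leq u(x)-u(y)\to0$. So if $\Phi$ were positive somewhere, it would attain a positive maximum in $W$, which is impossible. Thus $\Phi\leq0$ in $W$. Since $\eta\geq1/4$ on $B_{1/2}\times B_{1/2}$, we conclude that
\begin{align*}
    u(x)-u(y)\leq4^{2/\tau}C_*K^\theta|x-y| \qquad\text{for all } x,y\in B_{1/2}. &\qedhere
\end{align*}
\end{proof}

\section{The boundary and global Lipschitz estimates} \label{sec4}

In this section the hypotheses are those of Theorem \ref{Main2}, and $d(x)=\operatorname{dist}(x,\partial\Omega)$. We use two standard facts about bounded $C^{1,1}$ domains. First, there is $r=r(\Omega)>0$ such that each boundary point lies on the boundary of a ball of radius $r$ disjoint from $\Omega$. Second, $g$ has an extension $G\in C^{1,1}(\mathbb{R}^n)$ such that $G$ and $DG$ have Lipschitz constants at most $\Gamma=C(\Omega)\norm{g}_{C^{1,1}(\partial\Omega)}$; see \cite[Lemma 6.38]{GT}. Constants may now depend on $r$ and $\Gamma$ as well as on the data.

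\begin{lem} \label{bar}
If $C_*$ is large enough, then $|u-G|\leq Ld$ in $\overline\Omega$.
\end{lem}

\begin{proof}
It suffices to prove $u-G\leq L\phi(d)$, because $-u$ solves the equation given by $-F(-M,-z,x)$ and $-f(x,-z)$, which satisfy the same hypotheses. Take $C_*\geq4\Gamma$, and suppose that $u-G-L\phi(d)$ has a positive maximum over $\overline\Omega$ at $x$. Then $x\in\Omega$. Let $\delta=d(x)$, and let $\bar x\in\partial\Omega$ satisfy $|x-\bar x|=\delta$. Since $u(\bar x)=G(\bar x)$,
\begin{align*}
    L\delta/2\leq u(x)-G(x)\leq K\delta^\beta+\Gamma\delta.
\end{align*}
Hence $L\delta^{1-\beta}\leq4K$, and Lemma \ref{scale} applies with $S=L$. In particular $\delta<1$.

Let $B_r(x_0)$ be an exterior ball at $\bar x$, and put $\rho(y)=|y-x_0|-r$. Then $d\leq\rho$ in $\Omega$, with equality at $x$ because $\rho(x)\leq|x-\bar x|$. As $\phi$ is increasing, $u-v$ has a local maximum at $x$, where
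\begin{align*}
    v(y)=DG(x)\cdot(y-x)+\tfrac{\Gamma}{2}|y-x|^2+L\phi(\rho(y))
\end{align*}
is smooth near $x$. With $e=D\rho(x)$ and $T=-L\phi''(\delta)=cL\delta^{\tau-1}$, we compute
\begin{align*}
    z:=Dv(x)=DG(x)+L\phi'(\delta)e,\qquad
    N:=D^2v(x)=\Gamma I-T\,e\otimes e+\frac{L\phi'(\delta)}{r+\delta}(I-e\otimes e).
\end{align*}
So $L/12\leq|z|\leq2L$, $N\leq CLI$, and $\langle Ne,e\rangle=\Gamma-T\leq-T/2$ for large $C_*$. By (A4), the viscosity inequality, and \eqref{ell} with $M=0$,
\begin{align*}
    -CL^{q+1}\leq f(x,z)\leq F(N,z,x)\leq CL^{q+1}-cL^{p+1}\delta^{\tau-1}.
\end{align*}
Therefore $1\leq CL^\gamma\delta^{1-\tau}\leq CL^\gamma\delta^{\alpha-2\tau}$, which contradicts Lemma \ref{scale} when $C_*$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Fix $C_*\geq\Gamma$ so large that Lemma \ref{bar} holds, and that Proposition \ref{key} holds with $W=\Omega\times\Omega$, $\psi\equiv4$ and $C_1=1$. For $x\in\overline\Omega$ and $y\in\partial\Omega$, the lemma gives
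\begin{align*}
    |u(x)-u(y)|\leq Ld(x)+\Gamma|x-y|\leq2L|x-y|\leq4L\phi(|x-y|).
\end{align*}
Thus the function $\Phi(x,y)=u(x)-u(y)-4L\phi(|x-y|)$, which is continuous on $\overline W$, is nonpositive on $\partial W$. By the proposition it has no positive maximum in $W$. Hence $\Phi\leq0$ on $\overline W$, and
\begin{align*}
    u(x)-u(y)\leq4C_*K^\theta|x-y| \qquad\text{for all } x,y\in\overline\Omega. &\qedhere
\end{align*}
\end{proof}

\end{document}
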